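\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{addendum*}{Addendum}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\centra}{\mathscr{Z}}
\DeclareMathOperator{\Isom}{Is}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A short proof that CAT(0) groups have regular elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Caprace and Zadnik, a discrete group acting properly and cocompactly on a proper geodesically complete CAT(0) space has an element that is hyperbolic on all indecomposable de Rham factors. We give a short proof, in which one construction serves for all factors. It also covers the lattices of Leary and Minasyan, which escape the original argument, and it extends to spaces that are not geodesically complete.
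\end{abstract}

\maketitle

Throughout this note, a discrete group $\Gamma$ acts properly and cocompactly, by isometries, on an unbounded proper CAT(0) space $X$. The \emph{flat closing conjecture} \cite[\S 6.B$_3$]{Gro} asks for a subgroup $\ZZ^d$ of $\Gamma$ whenever $X$ has a flat of dimension $d$. For symmetric spaces, such a subgroup is found in the centraliser of a sufficiently regular element, following Selberg \cite{Sel}. Caprace and Zadnik \cite{CZ} adapted this method to the flats that come from a product decomposition. Their main result is the following.

\begin{thm*}
If $X$ is geodesically complete, then some element of $\Gamma$ is hyperbolic on all the indecomposable de Rham factors of $X$ simultaneously.
\end{thm*}

We take this in its strongest sense: a Euclidean factor $\RR^n$ counts as $n$ lines, for any orthogonal splitting fixed in advance.

\begin{cor}\label{cor}
If moreover $X$ splits into $d$ unbounded factors, then $\ZZ^d$ embeds in $\Gamma$.
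\end{cor}

Our purpose is to give a simpler proof. A few additional lines will then remove geodesic completeness, as was expected in \cite{CZ} and known for cube complexes \cite{CS}. An action is called \textbf{minimal} if it preserves no non-empty closed convex subset other than the whole space.

\begin{addendum*}
Without geodesic completeness, the theorem holds whenever $\Gamma$ acts minimally, and Corollary~\ref{cor} always holds.
\end{addendum*}

The proof in \cite{CZ} treats three kinds of factors separately. Those with totally disconnected isometry group require Swenson's recurrence argument \cite{Swe}, the openness of stabilisers and Alexandrov angle rigidity. The symmetric ones require results of Benoist--Labourie \cite{BL} and Prasad--Raghunathan \cite{PR}, together with Borel density. (This also gives $\RR$-regularity on the symmetric factors, which is not part of the theorem and is not recovered here.) The Euclidean factor is removed by splitting $\Gamma$ virtually as $\ZZ^n\times\Gamma'$, on the strength of \cite[Theorem~3.8]{CMb}. Leary and Minasyan \cite{LM} have since found lattices with no such splitting, and that statement has been corrected in \cite{CMe}. The original argument therefore does not reach these lattices.

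\medskip

We invoke none of these tools. Besides textbook material, we need only the two structural facts (A) and (B) below, whose counterparts are also the starting point of \cite{CZ}. Until the proof of the addendum, $X$ is geodesically complete. Restricting to geodesic lines, we see that
\begin{equation}\label{star}\tag{$*$}
\text{a continuous convex function on $X$ that is bounded above is constant.}
\end{equation}
In particular, every cocompact action on $X$ is minimal.

\begin{itemize}
\item[(A)] \emph{There is a canonical maximal splitting $X=E\times X_{n+1}\times\dots\times X_m$ with $E\cong\RR^n$. Each $X_i$ is indecomposable, is neither a point nor a line, and either is a symmetric space of non-compact type or has a totally disconnected isometry group. Isometries of $X$ preserve the splitting, up to permuting the $X_i$.}

\item[(B)] \emph{Let a discrete group act properly, cocompactly and minimally on a proper CAT(0) space whose maximal Euclidean factor has dimension $n$. Then it contains a copy of $\ZZ^n$ acting on that factor as a lattice of translations.}
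\end{itemize}

For (A), see \cite[Theorems~1.1 and~1.9]{CMa}; the hypothesis that $\Isom(X)$ fixes no point at infinity holds by \cite[Theorem~1.3(ii)]{CMb}, as amended in \cite[\S2]{CMe}. Fact (B) is \cite[Theorem~2(i)]{CMe} combined with Bieberbach's theorem.

Write $E=X_1\times\dots\times X_n$ as a product of lines. Passing to a subgroup of finite index, we assume that $\Gamma$ preserves each $X_i$ with $i>n$. Let $N$ be the normal subgroup of those elements of $\Gamma$ that act on $E$ by translations. It acts on every $X_i$, and does so by semisimple isometries \cite[II.6.9, II.6.10]{BH}. The theorem is thus contained in the next statement.

\begin{prop}\label{main}
Some element of $N$ is hyperbolic on $X_i$ for all $i=1,\dots,m$.
\end{prop}

Fix a base point $p=(p_1,\dots,p_m)$. We shall twice need the following classical observation (compare \cite{Sel} and \cite[Theorem~3.2]{Rua}).

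\begin{lem}\label{centraliser}
Let $S\subset\Gamma$ be finite and let $R\geq0$. Then the set
\[
X(S,R)=\{x\in X : d(x,sx)\leq R\text{ for all }s\in S\}
\]
lies within bounded distance of the orbit of $p$ under the centraliser $\centra_\Gamma(S)$.
\end{lem}

\begin{proof}
There is $r$ such that every $x\in X$ is within distance $r$ of some $\gamma p$. If $x\in X(S,R)$, then each $\gamma^{-1}s\gamma$ moves $p$ by at most $R+2r$. This leaves finitely many possibilities for the tuple $(\gamma^{-1}s\gamma)_{s\in S}$, hence for the coset $\centra_\Gamma(S)\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We argue as in \cite{CZ}, using (B). Maximality in (A) gives $d\leq m$. For $\gamma$ as in Proposition~\ref{main}, the set $\Min(\gamma)$ splits off a factor $\RR^m$ \cite[II.6.8, II.6.9]{BH}, and $\centra_\Gamma(\gamma)$ acts on it cocompactly by Lemma~\ref{centraliser}. Choose a minimal invariant closed convex subset. Being cobounded, it contains every ray of $\Min(\gamma)$ that starts in it, so it still splits off $\RR^m$. Now apply (B).
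\end{proof}

\medskip

The proof of Proposition~\ref{main} has three steps. First, the powers of an elliptic isometry of a non-Euclidean factor cannot move the base point far. Second, $N$ carries a random walk that escapes at linear speed in every factor. Third, the powers of a typical element of this walk are almost aligned, so that it is elliptic on no factor. The walk takes the place of Swenson's recurrence, which is unavailable because $N$ need not be cocompact.

The third step is the block-swap argument of Hou, Izeki, Ji, Karlsson and Wu \cite[Lemma~3.2]{HIJKW}. Schillewaert \cite{Sch} has already used it to show that random elements are not elliptic when the drift is positive and $d(x,\Fix g)\leq C\,d(x,gx)$ for all elliptic $g$. That inequality fails in symmetric spaces, and the first step provides a weaker one which holds in every non-Euclidean factor. It is a coarse substitute for angle rigidity \cite[Proposition~6.8]{CMa}; the use of the Cayley--Hamilton theorem is as in \cite{Boc}. In the second step, we average Busemann functions in the manner of Adams and Ballmann \cite{AB}; for a general criterion for positive drift, see Izeki \cite{Ize}.

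For an isometry $g$ acting on $X_i$, we write $|g|_i=d(p_i,gp_i)$.

\begin{lem}\label{elliptic}
Let $i>n$. There are constants $C,C_1,C_2,\dots$ such that
\[
|g^k|_i\leq C\,|g|_i+C_k
\]
for every elliptic $g\in\Isom(X_i)$ and every $k\geq1$.
\end{lem}

\begin{proof}
Suppose first that $G=\Isom(X_i)$ is totally disconnected. Since $|g^k|_i\leq 2\,d(p_i,\Fix g)$, it suffices to bound $d(p_i,\Fix g)$ by a multiple of $|g|_i+1$. If this is impossible, there are elliptic elements $g_j$ with $d(p_i,\Fix g_j)>j^2(|g_j|_i+1)$. On the shortest segment from $\Fix g_j$ to $p_i$, let $y_j$ be the point with $d(y_j,\Fix g_j)=j$. By convexity of the displacement function, $d(y_j,g_jy_j)<1/j$. As $G$ is cocompact, after conjugating and extracting we may assume that $y_j\to y$ and that $g_j$ converges to an element of the stabiliser $G_y$. Like any compact subgroup of a totally disconnected locally compact group, $G_y$ lies in a compact open subgroup. The latter fixes a point and contains $g_j$ for large $j$. This contradicts $d(y_j,\Fix g_j)\to\infty$.

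Suppose now that $X_i$ is symmetric. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at $p_i$, with its usual scalar product. Any $g\in G$ can be written $\exp(v)u$ with $v\in\mathfrak p$ and $u$ fixing $p_i$. Then $|g|_i$ and $\log\|\Ad g\|=\|\ad v\|$ are two norms of $v$, so that
\[
c^{-1}|g|_i\leq\log\|\Ad g\|\leq c\,|g|_i
\]
for some constant $c$. If $g$ is elliptic, the eigenvalues of $A=\Ad g$ have modulus one. By Cayley--Hamilton, $A^k$ is then a linear combination of $1,A,\dots,A^{q-1}$, where $q=\dim\mathfrak g$, with coefficients bounded in terms of $k$ and $q$. Thus $\|A^k\|\leq B_k\|A\|^{q}$ with $B_k$ independent of $g$. Taking logarithms gives the lemma with $C=c^2q$.
\end{proof}

The second step begins by showing that $N$ is large (compare \cite[Theorem~1.10]{CMa}).

\begin{lem}\label{hull}
The closed convex hull $W$ of the orbit $Np$ is all of $X$.
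\end{lem}

\begin{proof}
By (B) there is a finite set $S\subset N$ whose translation vectors span $E$. An isometry of $E$ commuting with these translations is a translation, so $\centra_\Gamma(S)\leq N$. Choose $R$ with $p\in X(S,R)$. By Lemma~\ref{centraliser}, the set $X(S,R)$ lies within some distance $r$ of $Np$.

Let $\gamma\in\Gamma$. As $N$ is normal, it preserves $\gamma^{-1}W$. The projection onto $\gamma^{-1}W$ is $N$-equivariant and $1$-Lipschitz, so it sends $p$ into $X(S,R)$. Hence $\gamma^{-1}W$ comes within distance $r$ of a point of $Np$, and therefore of $p$ itself. In other words $d(\gamma p,W)\leq r$ for all $\gamma\in\Gamma$. The convex function $d(\cdot,W)$ is thus bounded, and it vanishes by \eqref{star}.
\end{proof}

\begin{lem}\label{drift}
There are a finitely supported probability measure $\mu$ on $N$ and numbers $\lambda_1,\dots,\lambda_m>0$ with the following property. If $w_t=s_1\cdots s_t$ is a product of independent elements of law $\mu$, then $|w_t|_i/t\to\lambda_i$ almost surely, for every $i$.
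\end{lem}

\begin{proof}
For $i\leq n$, let $H_i$ consist of the single coordinate function $x\mapsto x_i-p_i$. For $i>n$, let $H_i$ consist of the functions $x\mapsto d(x_i,z)-d(p_i,z)$ with $z\in X_i$, together with their locally uniform limits, the Busemann functions of $X_i$ that vanish at $p_i$ \cite[II.8.13]{BH}. The union $H$ of all the $H_i$ is a compact set of convex $1$-Lipschitz functions on $X$. It is stable under $f\mapsto f(g\,\cdot)-f(gp)$ for $g\in N$.

We first check that no $f\in H_i$ with $i>n$ is affine, that is, affine along all geodesics. A distance function is affine on no line. An affine Busemann function $f$ would have slope $-1$ along a whole line $\ell$ of $X_i$, obtained by extending its ray. It would then have slopes $-1$ and $1$ on the two rays from any point of $X_i$ to the ends of $\ell$. As $f$ is $1$-Lipschitz, these two rays would form a line parallel to $\ell$. So $X_i$ would split off a line \cite[II.2.14]{BH}, contrary to (A).

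We claim that some convex combination of the functions $\phi_g\colon f\mapsto f(gp)$, with $g\in N$, is strictly positive on $H$. Otherwise, the Hahn--Banach theorem separates these combinations from the open cone of strictly positive continuous functions. This gives a probability measure $\nu$ on $H$ with $\int\phi_g\,d\nu\leq0$ for all $g\in N$. The continuous convex function
\[
F(x)=\int_H f(x)\,d\nu(f)
\]
is then non-positive on $Np$, hence on $X$ by Lemma~\ref{hull}, hence constant by \eqref{star}. An average of convex functions can only be affine if all functions in the support are affine. So $F$ is a convex combination of the coordinate functions of $E$, and is not constant. This contradiction proves the claim.

We thus have $\mu$ and $\delta>0$ such that $\sum_g\mu(g)f(gp)\geq\delta$ for all $f\in H$. Applied to $f(w_t\,\cdot)-f(w_tp)$, this shows that the expectation of $f(w_tp)$ increases by at least $\delta$ at each step. Since $|w_t|_i\geq f(w_tp)$ for $f\in H_i$, the expectation of $|w_t|_i$ is at least $\delta t$. By Kingman's subadditive ergodic theorem \cite{Kin}, the ratio $|w_t|_i/t$ converges almost surely and in mean to a constant $\lambda_i$, and $\lambda_i\geq\delta$.
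\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Let $a$ and $b$ be independent copies of $w_t$. Then $ab$ and $ba$ both have the law of $w_{2t}$. By Lemma~\ref{drift}, we can therefore choose elements $a=a_t$ and $b=b_t$ of $N$ such that, for all $i$ and as $t\to\infty$,
\[
|a|_i,\ |b|_i=\lambda_it+o(t)
\qquad\text{and}\qquad
|ab|_i,\ |ba|_i=2\lambda_it+o(t).
\]
We show that $\gamma=ab$ is hyperbolic on every $X_i$ once $t$ is large. For $i\leq n$ this is clear, since $\gamma$ is a translation of length $|\gamma|_i>0$.

Let $i>n$, and denote by $y_0,y_1,y_2,y_3,\dots$ the points $p_i,\ ap_i,\ abp_i,\ abap_i,\dots$ of $X_i$. Then $d(y_j,y_{j+1})$ is $|a|_i$ or $|b|_i$, while $d(y_{j-1},y_{j+1})$ is $|ab|_i$ or $|ba|_i$. By CAT(0) comparison, $y_j$ is within distance $o(t)$ of the midpoint of $[y_{j-1},y_{j+1}]$. Since $d(y_0,\cdot)$ is convex, the numbers $u_j=d(y_0,y_j)$ satisfy
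\[
u_{j+1}-u_j\geq u_j-u_{j-1}-o(t).
\]
As $u_0=0$ and $u_1=\lambda_it+o(t)$, we get $u_j\geq j\lambda_it-o(t)$ for each fixed $j$. Fix an integer $k$ greater than the constant $C$ of Lemma~\ref{elliptic}. For large $t$ we have
\[
|\gamma^k|_i=u_{2k}\geq 2k\lambda_it-o(t)>C\,|\gamma|_i+C_k.
\]
So $\gamma$ is not elliptic on $X_i$. Being semisimple, it is hyperbolic.
\end{proof}

\begin{proof}[Proof of the addendum]
Assume first that $\Gamma$ acts minimally. The Tits boundary of $X$ is finite-dimensional \cite[Theorem~C]{Kle}, so $X$ is \textbf{boundary-minimal}: no smaller closed convex subset has the same boundary \cite[Proposition~1.5(i)]{CMa}. Geodesic completeness was used at three points.

The first is \eqref{star}. A convex function that is bounded above is non-increasing along rays. Its non-empty sublevel sets thus have full boundary and equal $X$, so \eqref{star} persists.

The second is (A). By \cite[Theorem~1.6 and Addendum~1.8]{CMa} it still holds, with the symmetric spaces replaced by factors $X_i$ whose isometry group is an almost connected simple Lie group with trivial centre. Such a group acts properly and cocompactly on $X_i$ and on its own symmetric space, with the same elliptic elements. The inequality of Lemma~\ref{elliptic} passes from the latter space to the former by the \v{S}varc--Milnor lemma.

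The third is the supply of lines in Lemma~\ref{drift}. Each $X_i$ is unbounded and cocompact, so it contains a line. Given an affine Busemann function, use isometries to move points far out on its ray back into a compact set. In the limit we obtain an affine $1$-Lipschitz function with slope $-1$ along a whole line, which is all that the argument needs. This proves the theorem and the corollary for minimal actions.

Finally, let $X=Y_1\times\dots\times Y_d$ with each $Y_j$ unbounded. Let $W$ be a minimal invariant closed convex subset, and pick $y=(y_1,\dots,y_d)\in W$. Let $W_j$ be the closed convex hull of the rays of $Y_j$ issuing from $y_j$. Being cobounded, $W$ contains every ray that starts in it. Moving one coordinate at a time, we see that it contains $W_1\times\dots\times W_d$. This product has full boundary, so it equals $W$ by boundary-minimality. The minimal case, applied to $W$, now provides $\ZZ^d$.
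\end{proof}

\end{document}
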